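\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{axiom}{Axiom}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\setlist[enumerate]{label=(\roman*),itemsep=1pt}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\BK}{B_0(\Sigma,K)}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\med}{med}

\title{Affine Representation and Identification\\ of Changing Ambiguity Attitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Fabbri, Principi, and Stanca (2024) represent decreasing absolute and decreasing relative ambiguity aversion by two families of quasiconvex aggregators. We show that the aggregators can be replaced by the affine payoffs of one zero-sum game, which has a saddle point at every act. The slopes of the payoffs record absolute attitudes and their intercepts record relative ones. The result covers any finite combination of attitudes, and it requires neither continuity nor a worst consequence. For continuous preferences we prove that there is a smallest closed convex set of payoffs from which such a game, with a value at every act, can be built. We elicit this set from behavior. It determines the relevant priors and all the attitudes. Finally, we determine on which utility domains the players can always be given optimal strategies within this set.
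\end{abstract}

\section{Introduction}

Many models that accommodate the choices described by Ellsberg (1961) hold ambiguity aversion fixed as the decision maker's utility is shifted or rescaled. The experiments of Baillon and Placido (2019) point instead to decreasing absolute and decreasing relative ambiguity aversion. Fabbri, Principi, and Stanca (2024), henceforth FPS, characterize each of these attitudes for monotone, Bernoulli, and Archimedean (MBA) preferences. Their Theorems 1 and 2 evaluate an act $f$ by
\begin{equation}\label{eq:FPS}
V(f)=\max_{G\in\mathcal G}\inf_{p\in\triangle(S)}G\Big(\int u(f)\dd p,\;p\Big),
\end{equation}
where the aggregators $G$ are quasiconvex and increasing in the first argument. In that argument they are constant superadditive in the absolute case and positively superhomogeneous in the relative case.

These theorems leave the shape of the aggregators largely unspecified. They use different families for the two attitudes, so they do not provide a common representation for a decision maker who has both. They also come without a uniqueness statement. We address these three points.

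\paragraph{Affine games.} In our representation two selves, Optimism and Pessimism, move simultaneously. Their strategies $i$ and $j$ determine a prior $p_{ij}$, a slope $\lambda_{ij}\ge0$, and an intercept $b_{ij}$, none of which depends on the act. The certainty equivalent is
\begin{equation}\label{eq:intro}
V(f)=\max_i\inf_j\Big\{\lambda_{ij}\int u(f)\dd p_{ij}+b_{ij}\Big\}
=\min_j\sup_i\Big\{\lambda_{ij}\int u(f)\dd p_{ij}+b_{ij}\Big\}.
\end{equation}

\paragraph{Absolute and relative attitudes.} By Theorem~\ref{thm:main}, decreasing absolute ambiguity aversion holds if and only if all slopes can be taken at least $1$. Decreasing relative ambiguity aversion, measured from any consequence with utility $0$, holds if and only if all intercepts can be taken at most $0$. Increasing attitudes reverse the inequalities. Attitudes can be combined freely, and Archimedean continuity is not needed. The representations of FPS follow, with a single family of aggregators that are also concave in the first argument (Corollary~\ref{cor:FPS}).

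\paragraph{Identification.} Theorem~\ref{thm:id} associates with each MBA preference a unique closed convex set $M$ of affine payoffs. A closed convex set contains the payoffs of some game with value $V$ if and only if it contains $M$. The set $M$ is elicited by an extension of the unambiguous preference relation. It yields all implications among the attitudes (Proposition~\ref{prop:cone}).

It is natural to hope that \eqref{eq:intro}, with both extrema attained, always holds with payoffs in $M$. This is false on every nondegenerate utility domain. Theorem~\ref{thm:attain} shows that the maximum can always be attained exactly when there is no best consequence, and the minimum exactly when there is no worst one. Both can be attained in one game when the certainty equivalent is locally Lipschitz.

\paragraph{Related literature.} The axioms come from Xue (2020), who studies ambiguity averse preferences, and from FPS. So does their translation into superadditivity and superhomogeneity, which we reprove without continuity. The dual-self interpretation is due to Chandrasekher et al.\ (2022) and Xia (2020). They obtain affine payoffs under weak certainty independence, which forces constant absolute ambiguity aversion. Under certainty independence, Chandrasekher et al.\ also identify the smallest closed convex set of priors that a representation needs. Theorem~\ref{thm:id} extends that result to all MBA preferences. It builds on the unambiguous preference of Ghirardato et al.\ (2004), developed beyond certainty independence by Cerreia-Vioglio et al.\ (2011) and Ghirardato and Siniscalchi (2012). That relation identifies priors, but neither slopes nor intercepts.

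Several special cases have counterparts for risk measures. El Karoui and Ravanelli (2009) use slopes below one for convex cash-subadditive functionals. Envelope representations without convexity are given by Han et al.\ (2021) under cash subadditivity, by Castagnoli et al.\ (2022) under cash additivity and star-shapedness, and by Laeven et al.\ (2023) under star-shapedness alone. The last of these includes a one-sided min-sup formula with affine payoffs.

Our method belongs to the tradition of minimax formulas for Lipschitz functions (Evans, 1984; Rubinov and Singer, 2001). The closest result is that of Akian et al.\ (2018), who write a positively homogeneous nonexpansive function as a minimax of linear forms from a prescribed compact set. Decreasing absolute ambiguity aversion bounds slopes from below and gives no Lipschitz estimate. Our sets of payoffs are therefore unbounded, and the boundary of the utility domain matters. We homogenize the certainty equivalent and interpolate it at pairs of acts, as in the lattice form of the Stone--Weierstrass theorem.

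\section{Mathematical preliminaries}

We work in the framework of Anscombe and Aumann (1963). The set $S$ of states carries an algebra $\Sigma$, the set $X$ of consequences is convex, and $\F$ consists of the $\Sigma$-measurable maps $f:S\to X$ with finitely many values. Consequences are viewed as constant acts, and acts are mixed state by state.

For an interval $K\subseteq\R$, let $\BK$ be the set of simple measurable functions with values in $K$, endowed with the supnorm, and let $B_0(\Sigma)=B_0(\Sigma,\R)$. A functional $I:\BK\to\R$ is \emph{monotone} if $\varphi\ge\psi$ implies $I(\varphi)\ge I(\psi)$, and \emph{normalized} if $I(k)=k$ for $k\in K$. Together these properties give $\min\varphi\le I(\varphi)\le\max\varphi$. We write $\triangle(S)$ for the finitely additive probabilities on $\Sigma$, $\delta_s$ for the point mass at $s$, and $\med$ for the median of three numbers.

A \emph{model} is a pair $\ell=(\mu,b)$, where $b\in\R$ and $\mu=\lambda p$ with $\lambda\ge0$ and $p\in\triangle(S)$. It evaluates $\varphi\in B_0(\Sigma)$ by
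\[
\ell(\varphi)=\int\varphi\dd\mu+b=\lambda\int\varphi\dd p+b .
\]
We call $\lambda$ its \emph{slope}, $p$ its \emph{prior}, and $b$ its \emph{intercept}. Convex combinations of models are taken in the coordinates $(\mu,b)$. Models carry the weak$^*$ topology, which is the topology of pointwise convergence on $B_0(\Sigma)$. A \emph{linear inequality} on models is one of the form $\int\psi\dd\mu+ab\ge c$, with $\psi\in B_0(\Sigma)$ and $a,c\in\R$.

\section{Monotone, Bernoulli preferences}

We call a binary relation $\succsim$ on $\F$ an \emph{MB preference} if it satisfies the following four axioms.

\begin{axiom}[weak order] $\succsim$ is complete and transitive.\end{axiom}
\begin{axiom}[monotonicity] $f\succsim g$ whenever $f(s)\succsim g(s)$ for all $s\in S$.\end{axiom}
\begin{axiom}[Bernoulli utility] Some affine $u:X\to\R$ represents $\succsim$ on $X$.\end{axiom}
\begin{axiom}[certainty equivalents] Every $f\in\F$ is indifferent to some $x_f\in X$.\end{axiom}

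Throughout, $K=u(X)$. For an MB preference, the formula $I(u(f))=u(x_f)$ defines a monotone and normalized functional on $\BK$, and $I\circ u$ represents $\succsim$. Conversely, every such functional takes values in $K$ and so defines an MB preference. By Proposition 1 of Cerreia-Vioglio et al.\ (2011), the \emph{MBA preferences} are exactly the MB preferences whose functional $I$ is continuous. We use no other property of this class.

An \emph{affine game} $\Gamma=(\ell_{ij})_{i\in\mathcal O,\,j\in\mathcal P}$ is a family of models, called its \emph{outcomes}, indexed by nonempty strategy sets $\mathcal O$ for Optimism and $\mathcal P$ for Pessimism. Given an affine $u:X\to\R$, we say that $(u,\Gamma)$ \emph{represents} $\succsim$ if the value
\begin{equation}\label{eq:value}
V(f)=\sup_{i\in\mathcal O}\inf_{j\in\mathcal P}\ell_{ij}(u(f))=\inf_{j\in\mathcal P}\sup_{i\in\mathcal O}\ell_{ij}(u(f))
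\end{equation}
exists for all $f\in\F$, agrees with $u$ on $X$, and is a utility function for $\succsim$. A strategy is \emph{optimal at $f$} if it attains the corresponding outer extremum in \eqref{eq:value}. The game is \emph{solvable} if both selves have an optimal strategy at every act. In that case every act has a saddle point in pure strategies, and \eqref{eq:intro} holds.

\section{Absolute and relative ambiguity attitudes}

The absolute attitude compares choices before and after an improvement in the sure part of a mixture.

\begin{axiom}[decreasing absolute ambiguity aversion]
For $f\in\F$, $\alpha\in(0,1)$, and $x,y,z\in X$ with $y\succsim x$,
\[
\alpha f+(1-\alpha)x\succsim\alpha z+(1-\alpha)x\implies\alpha f+(1-\alpha)y\succsim\alpha z+(1-\alpha)y .
\]
\end{axiom}

The relative attitude varies the weight on a reference consequence $x\in X$, which can be arbitrary.

\begin{axiom}[decreasing relative ambiguity aversion at $x$]
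For $f\in\F$, $y\in X$, and $\alpha,\beta\in(0,1]$ with $\alpha\le\beta$,
\[
\alpha f+(1-\alpha)x\succsim\alpha y+(1-\alpha)x\implies\beta f+(1-\beta)x\succsim\beta y+(1-\beta)x .
\]
\end{axiom}

FPS take $x$ to be a worst consequence $x_*$. They exclude the weight $1$, which makes no difference under continuity. The \emph{increasing} versions of the axioms replace $y\succsim x$ by $x\succsim y$ and $\alpha\le\beta$ by $\alpha\ge\beta$, respectively. An \emph{attitude} is any axiom of these four kinds. The table assigns to each attitude a vector $(k,a)\in\R^2$ and the restriction $(\lambda-1)k+ab\ge0$ on models.

\begin{center}
\begin{tabular}{lll}
\hline
Attitude & Vector $(k,a)$ & Restriction\\ \hline
decreasing absolute & $(1,0)$ & $\lambda\ge1$\\
increasing absolute & $(-1,0)$ & $\lambda\le1$\\
decreasing relative at $x$ & $(-u(x),-1)$ & $\lambda u(x)+b\le u(x)$\\
increasing relative at $x$ & $(u(x),1)$ & $\lambda u(x)+b\ge u(x)$\\ \hline
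\end{tabular}
\end{center}

The following is our main representation result. It places no condition on $S$ or on $u(X)$.

\begin{theorem}\label{thm:main}
Let $\mathcal L$ be a finite, possibly empty, list of attitudes. For a binary relation $\succsim$ on $\F$, the following are equivalent.
\begin{enumerate}
\item $\succsim$ is an MB preference and exhibits every attitude in $\mathcal L$.
\item $\succsim$ is represented by an affine $u$ and a solvable affine game, all of whose outcomes satisfy the restriction of every attitude in $\mathcal L$.
\end{enumerate}
In (ii), $u$ can be any affine function that represents $\succsim$ on $X$.
\end{theorem}

Each restriction describes how an outcome of the game treats sure utility. Under decreasing absolute ambiguity aversion, a sure gain is never discounted, whatever the selves play. Under decreasing relative ambiguity aversion, the reference consequence is never overvalued. With $u(x_*)=0$, a decision maker has both attitudes studied by FPS exactly when one can take $\lambda_{ij}\ge1$ and $b_{ij}\le0$. Collecting the outcomes in each row of the game gives a stronger form of their representations.

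\begin{corollary}\label{cor:FPS}
Every MB preference has a representation \eqref{eq:FPS}, with $V=u$ on $X$, in which each $G:\R\times\triangle(S)\to[-\infty,\infty]$ is quasiconvex, and is increasing and concave in the first argument. One family $\mathcal G$ can be chosen to satisfy both of the following.
\begin{enumerate}
\item Under decreasing absolute ambiguity aversion, $G(t+k,p)\ge G(t,p)+k$ for $k\ge0$.
\item Under decreasing relative ambiguity aversion at a consequence with utility $0$, $G(\gamma t,p)\le\gamma G(t,p)$ for $\gamma\in(0,1)$.
\end{enumerate}
\end{corollary}

The remaining condition in the theorems of FPS, linear continuity of $\mathcal G$, says that $I$ is continuous. It therefore holds whenever $\succsim$ is MBA. The next example shows why it is useful to dispense with it.

\begin{example}[outside option]
We adapt Examples 2 and 4 of FPS. Let $K=[0,\infty)$, fix a prior $q_0$, a finite set $Q$ of priors, and a threshold $\theta$, and put
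\[
I(\varphi)=\max\Big\{\int\varphi\dd q:\ q=q_0,\ \text{or } q\in Q\text{ and }\int\varphi\dd q\ge\theta\Big\}.
\]
Adding a positive constant to $\varphi$, or multiplying it by a factor above one, enlarges the set of admissible priors. Hence both decreasing attitudes hold, the relative one at $x_*$, and Theorem~\ref{thm:main} applies. Yet $I$ can jump. With two states, $q_0$ uniform, $Q=\{\delta_1\}$, and $\theta=1$, we have $I(1,0)=1$ and $I(t,0)=t/2$ for $t<1$.\hfill$\blacktriangleleft$
\end{example}

\section{Identification}

In this section and the next, $u$ is fixed and nonconstant.

An arbitrary representation says little about beliefs. For expected utility $I(\varphi)=\int\varphi\dd q$, a game with one outcome suffices. But, as in Rubinov and Singer (2001), the selves could also choose $\xi,\eta\in\BK$, with outcome $\varphi\mapsto I(\xi)+\varphi(s)-\xi(s)$ for a state $s$ that minimizes $\eta-\xi$. This game has the same value and uses only point masses. Thus there is in general no smallest closed set of outcomes. We show that there is a smallest closed \emph{convex} one.

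For $f,g\in\F$, $x,y\in X$, and $\alpha,\beta\ge0$, write $(f,x,\alpha)\trianglerighteq(g,y,\beta)$ if, for all $h\in\F$, $z\in X$, and $\gamma>0$,
\[
\frac{\beta g+\gamma h}{\beta+\gamma}\succsim\frac{\beta y+\gamma z}{\beta+\gamma}
\implies
\frac{\alpha f+\gamma h}{\alpha+\gamma}\succsim\frac{\alpha x+\gamma z}{\alpha+\gamma}.
\]
We read $(f,x,\alpha)$ as $\alpha$ units of the trade of $x$ for $f$. The relation says that an acceptable package of trades stays acceptable when $(g,y,\beta)$ is replaced by $(f,x,\alpha)$. Allowing $x\neq y$ reveals slopes, and allowing $\alpha\ne\beta$ reveals intercepts.

\begin{theorem}\label{thm:id}
Let $\succsim$ be an MBA preference with utility $u$. There is a unique closed convex set $M$ of models such that
\begin{equation}\label{eq:elicit}
(f,x,\alpha)\trianglerighteq(g,y,\beta)\iff
\alpha\big[\ell(u(f))-u(x)\big]\ge\beta\big[\ell(u(g))-u(y)\big]\quad\forall\,\ell\in M .
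\end{equation}
For every closed convex set $N$ of models, the following are equivalent.
\begin{enumerate}
\item $M\subseteq N$.
\item $(u,\Gamma)$ represents $\succsim$ for some affine game $\Gamma$ with outcomes in $N$.
\end{enumerate}
If $N$ is defined by finitely many linear inequalities, the game in (ii) can be taken solvable.
\end{theorem}

Following Chandrasekher et al.\ (2022), we call a representing game \emph{tight} if its outcomes lie in $M$. The theorem says that tight games exist and that $M$ is the closed convex hull of the outcomes of each of them.

The set $M$ records both attitudes and beliefs. Recall that $f$ is \emph{unambiguously preferred} to $g$, written $f\succsim^*g$, if $\theta f+(1-\theta)h\succsim\theta g+(1-\theta)h$ for all $h\in\F$ and $\theta\in(0,1]$. Let $C$ be the weak$^*$ closure of the set of priors of the models in $M$ with positive slope.

\begin{corollary}\label{cor:id}
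Let $\succsim$ be an MBA preference with utility $u$.
\begin{enumerate}
\item $\succsim$ exhibits an attitude if and only if every model in $M$ satisfies its restriction. Moreover, one solvable game satisfies the restrictions of all attitudes of $\succsim$, even if there are infinitely many.
\item $f\succsim^*g$ if and only if $\int u(f)\dd p\ge\int u(g)\dd p$ for all $p\in C$.
\item Some solvable game representing $\succsim$ has all its priors in $C$ and satisfies the restrictions of the absolute attitudes of $\succsim$. No representing game has all its priors in a closed convex proper subset of $C$.
\end{enumerate}
\end{corollary}

By (ii), $C$ is the set of relevant priors of Cerreia-Vioglio et al.\ (2011). By (iii), decreasing absolute ambiguity aversion has a representation \eqref{eq:intro} with $\lambda_{ij}\geq1$ that uses only relevant priors.

\begin{example}[second-order expected utility]
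If $I$ is Gateaux differentiable on the interior of $\BK$, then $M$ is the closed convex hull of its tangent models (Lemma~\ref{lem:tangent}). Let $I(\varphi)=\phi^{-1}(\int\phi(\varphi)\dd q)$, with $\phi'>0$ on the interior of $K$. The tangent model at $\xi$ has prior proportional to $\phi'(\xi)\dd q$ and slope
\[
\lambda=\frac{\int\phi'(\xi)\dd q}{\phi'(I(\xi))}.
\]
So decreasing absolute ambiguity aversion holds exactly when the expectation of $\phi'$ is never below its value at the certainty equivalent.\hfill$\blacktriangleleft$
\end{example}

We can now list all implications among attitudes. From here on, assume $\Sigma\ne\{\emptyset,S\}$.

\begin{proposition}\label{prop:cone}
Let $\mathcal L$ be any set of attitudes, and consider one further attitude. The following are equivalent.
\begin{enumerate}
\item Every MBA preference with utility $u$ that exhibits the attitudes in $\mathcal L$ exhibits the further one.
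\item The vector of the further attitude lies in the closed convex cone generated by the vectors of $\mathcal L$.
\end{enumerate}
\end{proposition}

For instance, let $K=[0,\infty)$. Decreasing relative ambiguity aversion at \emph{every} consequence is then equivalent to the same attitude at $x_*$ together with \emph{increasing} absolute ambiguity aversion. This supports the choice of a single reference consequence in FPS: if all were used, decreasing absolute ambiguity aversion could hold only by being constant.

\begin{remark}\label{rem:cont}
Continuity cannot be dropped from Theorem~\ref{thm:id}. Appendix~\ref{app:B} gives an MB preference on two states for which no smallest closed convex set of outcomes exists.\hfill$\blacktriangleleft$
\end{remark}

\section{Optimal strategies in tight games}

By the last sentence of Theorem~\ref{thm:id}, a solvable game can satisfy any finite number of the inequalities that define $M$. The next result describes what happens when all of them are imposed.

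\begin{theorem}\label{thm:attain}
Consider MBA preferences with the given utility $u$.
\begin{enumerate}
\item Each of them has a tight game in which Optimism has an optimal strategy at every act if and only if $K$ has no maximum. The same holds with Pessimism in place of Optimism and minimum in place of maximum.
\item If $I$ is locally Lipschitz on $\BK$, there is a tight solvable game.
\item Whatever $K$ is, some preference with decreasing absolute ambiguity aversion has no tight solvable game.
\end{enumerate}
\end{theorem}

In particular, when $K$ is open, either self can be given optimal strategies in a tight game, but it may be impossible to do so for both in the same game.

\appendix
\section*{Appendix}
Appendix~\ref{app:A} develops the interpolation results. Appendix~\ref{app:B} applies them to preferences.

\section{Mathematical appendix}\label{app:A}

\subsection{Homogenization and tests}

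Let $D\subseteq B_0(\Sigma)$ be nonempty and convex, and let $I:D\to\R$ be monotone. In the normed space $E=B_0(\Sigma)\times\R$, define
\[
\hat\varphi=(\varphi,1),\qquad \Omega=\{s\hat\varphi:s>0,\ \varphi\in D\},\qquad J(s\hat\varphi)=sI(\varphi).
\]
The set $\Omega$ is closed under sums and positive multiples, and $J$ is positively homogeneous. A model acts on $E$ by $\pair{\ell}{(\psi,a)}=\int\psi\dd\mu+ab$, so that $\pair{\ell}{\hat\varphi}=\ell(\varphi)$.

A \emph{test} is a pair $(\zeta,c)\in E\times\R$. A model \emph{passes} it if $\pair\ell\zeta\ge c$. The functional $I$ \emph{passes} it if
\[
J(w+\zeta)\ge J(w)+c\quad\text{whenever }w,\,w+\zeta\in\Omega .
\]
Let $T$ be the set of tests passed by $I$. It is closed under nonnegative multiples. It contains $(0,-1)$ but not $(0,1)$. By monotonicity it contains the \emph{positive tests} $((\psi,0),0)$ with $\psi\ge0$.

\begin{lemma}\label{lem:basic}
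\begin{enumerate}
\item If $I=\sup_i\inf_j\ell_{ij}$ on $D$ and every $\ell_{ij}$ passes a test, then $I$ passes it.
\item If $\xi,\eta\in D$, $\alpha,\beta\ge0$, and $(\beta\hat\eta-\alpha\hat\xi,c)\in T$, then $c\le\beta I(\eta)-\alpha I(\xi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), note that $J=\sup_i\inf_j\pair{\ell_{ij}}{\cdot}$ on $\Omega$. For (ii), apply the definition at $w=\alpha\hat\xi$ if $\alpha,\beta>0$, at $w=\hat\eta$ if $\alpha=0$, and at $w=(1+\alpha)\hat\xi$ if $\beta=0$.
\end{proof}

\begin{lemma}\label{lem:farkas}
Suppose that $T$ contains every nonnegative combination of the tests $(\zeta_1,c_1),\dots,(\zeta_n,c_n)$ and a positive test. Then, for all $\xi,\eta\in D$, some model $\ell$ passes these $n$ tests and satisfies
\begin{equation}\label{eq:interp}
\ell(\xi)\ge I(\xi),\qquad\ell(\eta)\le I(\eta).
\end{equation}
\end{lemma}
\begin{proof}
Partition $S$ into finitely many nonempty events $A_h$ on which $\xi$, $\eta$, and the first coordinates of the $\zeta_i$ are constant. Pick $s_h\in A_h$, and look for $\ell=(\sum_h\mu_h\delta_{s_h},b)$. The conditions $\mu_h\ge0$, $\pair\ell{\zeta_i}\ge c_i$, and \eqref{eq:interp} form a finite system of linear inequalities. If it has no solution, Farkas' lemma gives nonnegative multipliers $\psi_h,t_i,\alpha,\beta$ such that, with $\psi=\sum_h\psi_h1_{A_h}$,
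\[
(\psi,0)+\sum_it_i\zeta_i=\beta\hat\eta-\alpha\hat\xi,\qquad\sum_it_ic_i>\beta I(\eta)-\alpha I(\xi).
\]
This contradicts the hypothesis and Lemma~\ref{lem:basic}(ii).
\end{proof}

The next lemma turns interpolation into a game.

\begin{lemma}\label{lem:game}
Let $N$ be a set of models. Suppose that, for all $\xi,\eta\in D$ and $\varepsilon>0$, some $\ell\in N$ satisfies
\begin{equation}\label{eq:approx}
\ell(\xi)\ge I(\xi)-\varepsilon,\qquad\ell(\eta)\le I(\eta)+\varepsilon .
\end{equation}
Then some affine game with outcomes in $N$ has value $I$ on $D$. If the first $\varepsilon$ can always be omitted, Optimism can be given an optimal strategy at every point of $D$. If both can be omitted, the game can be taken solvable.
\end{lemma}
\begin{proof}
Let Optimism choose $(\xi,\varepsilon)$ and Pessimism choose $(\eta,\varepsilon')$, both in $D\times(0,\infty)$. Let the outcome be some $\ell\in N$ with $\ell(\xi)\ge I(\xi)-\varepsilon$ and $\ell(\eta)\le I(\eta)+\varepsilon'$. At $\varphi$, the strategy $(\varphi,\varepsilon)$ secures at least $I(\varphi)-\varepsilon$ for Optimism, while $(\varphi,\varepsilon')$ lets Pessimism hold the payoff to at most $I(\varphi)+\varepsilon'$. Hence $\sup\inf\ge I(\varphi)\ge\inf\sup$, and equality holds because $\sup\inf\le\inf\sup$ in any game. For the remaining claims, also allow $\varepsilon=0$, or both $\varepsilon=0$ and $\varepsilon'=0$.
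\end{proof}

\subsection{Continuous functionals}

In this subsection $D$ has nonempty interior and $I$ is continuous, so $J$ is continuous on $\Omega$. Fix an interior point $e$ of $\Omega$ and $\rho>0$ such that the closed ball of radius $\rho$ around $e$ lies in $\Omega$. Given $w,w+\zeta\in\Omega$ and $\varepsilon>0$, the \emph{shifted segment} joins $w+\varepsilon e$ to $w+\zeta+\varepsilon e$. Every point within $\varepsilon\rho$ of it lies in $\Omega$, being a sum of two points of $\Omega$. By continuity, it is enough to verify a test between the endpoints of shifted segments.

Let $M(I)$ be the closed convex set of models that pass every test in $T$.

\begin{lemma}\label{lem:dual}
The set $T$ is a closed convex cone, $M(I)$ is nonempty, and $I$ passes a test if and only if every model in $M(I)$ does.
\end{lemma}
\begin{proof}
Let $(\zeta_1,c_1),(\zeta_2,c_2)\in T$, and consider a shifted segment with direction $\zeta_1+\zeta_2$. Go from its first endpoint to its second by alternating steps $\zeta_1/n$ and $\zeta_2/n$. For large $n$ all the points visited lie in $\Omega$, so $J$ rises by at least $c_1+c_2$. Thus $T$ is a convex cone. If $(\zeta_n,c_n)\in T$ converges to $(\zeta,c)$ and $w,w+\zeta\in\Omega$, then $w+\varepsilon e+\zeta_n\in\Omega$ for large $n$. Passing to the limit in $J(w+\varepsilon e+\zeta_n)\ge J(w+\varepsilon e)+c_n$ shows that $T$ is closed.

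Let $\tau\notin T$. By separation, some continuous linear functional
\[
\Phi((\psi,a),c)=\int\psi\dd\mu+ab-\nu c
\]
is nonnegative on $T$ and negative at $\tau$. The positive tests give $\mu\ge0$, and the test $(0,-1)$ gives $\nu\ge0$. For $\tau=(0,1)$ we obtain a functional $\Phi_0$ with $\nu>0$. For general $\tau$, adding a small positive multiple of $\Phi_0$ and rescaling lets us assume $\nu=1$. Then $(\mu,b)$ belongs to $M(I)$ and fails $\tau$.
\end{proof}

\begin{lemma}\label{lem:approx}
For all $\xi,\eta\in D$ and $\varepsilon>0$, some $\ell\in M(I)$ satisfies \eqref{eq:approx}.
\end{lemma}
\begin{proof}
Otherwise the nonempty convex set $\{(\ell(\xi)-I(\xi),\,I(\eta)-\ell(\eta)):\ell\in M(I)\}$ misses the quadrant $(-\varepsilon,\infty)^2$. Separation in the plane gives $\alpha,\beta\ge0$ with $\alpha+\beta=1$ and
\[
\pair\ell{\beta\hat\eta-\alpha\hat\xi}\ge\beta I(\eta)-\alpha I(\xi)+\varepsilon\quad\text{for all }\ell\in M(I).
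\]
By Lemma~\ref{lem:dual}, $I$ passes this test. This contradicts Lemma~\ref{lem:basic}(ii).
\end{proof}

\begin{lemma}\label{lem:attain}
Let $\xi,\eta\in D$.
\begin{enumerate}
\item If $\xi+\delta\in D$ for some $\delta>0$, then for every $R>I(\eta)$ some $\ell\in M(I)$ has $\ell(\xi)\ge I(\xi)$ and $\ell(\eta)\le R$.
\item If $I$ is locally Lipschitz, some $\ell\in M(I)$ satisfies \eqref{eq:interp}.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the following compactness fact. Suppose that the models $\ell_n\in M(I)$ have bounded slopes, that $\liminf\ell_n(\xi)\ge I(\xi)$, and that $\limsup\ell_n(\eta)\le t$ for a real $t$. Then their intercepts are bounded. By the Banach--Alaoglu theorem they have a cluster point $\ell\in M(I)$, which satisfies $\ell(\xi)\ge I(\xi)$ and $\ell(\eta)\le t$.

(i) Apply Lemma~\ref{lem:approx} to $(\xi,\xi+\delta)$ with $\varepsilon=1/n$, obtaining models $\ell'_n$. Their slopes are bounded, since $\delta\lambda'_n\le I(\xi+\delta)-I(\xi)+2$. As $\ell'_n(\xi+\delta)$ is bounded above, there is $L>0$ with $\ell'_n(\eta)\le R+L$ for all $n$.

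Put $\eta_\theta=(1-\theta)\eta+\theta(\xi+\delta)$. By continuity, we can fix $\theta\in(0,1)$ with $I(\eta_\theta)-\theta I(\xi)<(1-\theta)R$. Apply Lemma~\ref{lem:approx} to $(\xi,\eta_\theta)$ with $\varepsilon=1/n$, obtaining models $\ell''_n$ with slopes $\lambda''_n$. Then
\[
(1-\theta)\ell''_n(\eta)+\theta\delta\lambda''_n=\ell''_n(\eta_\theta)-\theta\ell''_n(\xi)\le I(\eta_\theta)-\theta I(\xi)+2/n .
\]
So $\ell''_n(\eta)\le R-\kappa\lambda''_n$ for large $n$, where $\kappa=\theta\delta/(1-\theta)$. Consider
\[
\ell_n=\frac{\kappa\lambda''_n\,\ell'_n+L\,\ell''_n}{\kappa\lambda''_n+L}\in M(I).
\]
For large $n$ it satisfies $\ell_n(\xi)\ge I(\xi)-1/n$ and $\ell_n(\eta)\le R$, and its slope is at most $\lambda'_n+L/\kappa$. The compactness fact applies.

(ii) Cover the compact segment $[\xi,\eta]$ by finitely many open balls on which $I$ is Lipschitz, with a common constant $L$. For small $\delta>0$, these balls cover the set $U$ of points of $D$ at distance less than $\delta$ from the segment. The set $U$ is convex with nonempty interior, and by convexity $I$ is $L$-Lipschitz on it. Hence $I|_U$ passes the test $((-1,0),-L)$, so all slopes in $M(I|_U)$ are at most $L$. Every test passed by $I$ is passed by $I|_U$, so $M(I|_U)\subseteq M(I)$. Apply Lemma~\ref{lem:approx} to $I|_U$, and then the compactness fact.
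\end{proof}

\begin{lemma}\label{lem:tangent}
If $I$ is Gateaux differentiable on the interior of $D$, then $M(I)$ is the closed convex hull of the models $\ell_\xi(\varphi)=I(\xi)+\int(\varphi-\xi)\dd\nabla I(\xi)$, for $\xi$ interior to $D$.
\end{lemma}
\begin{proof}
Each $\nabla I(\xi)$ is a positive measure by monotonicity. For $\zeta=(\psi,a)$ and small $t$,
\[
J(s\hat\xi+t\zeta)=(s+ta)\,I\Big(\xi+\frac{t}{s+ta}(\psi-a\xi)\Big),
\]
whose derivative at $t=0$ is $\pair{\ell_\xi}\zeta$. So every $\ell_\xi$ passes the tests in $T$. Conversely, a test passed by every $\ell_\xi$ lies in $T$, by the mean value theorem on shifted segments. The two closed convex sets in the statement thus pass the same tests, and they coincide by separation.
\end{proof}

\section{Proofs of the results in the main text}\label{app:B}

From now on $D=\BK$.

\subsection{Absolute and relative attitudes}

The \emph{test of an attitude} with vector $(k,a)$ is $((k,a),k)$, where the first $k$ is read as a constant function. A model passes it exactly when it satisfies the restriction in the table.

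\begin{lemma}\label{lem:axiom}
An MB preference exhibits an attitude if and only if $I$ passes its test.
\end{lemma}
\begin{proof}
\emph{Absolute attitudes.} Here $k=\pm1$ and $a=0$. Passing the test means that
\begin{equation}\label{eq:shift}
I(\psi+m)\ge I(\psi)+m\quad\text{whenever }\psi,\psi+m\in D\text{ and }km>0 .
\end{equation}
The axiom says that, for $\varphi\in D$, $\alpha\in(0,1)$, and $t,r,r'\in K$ with $k(r'-r)\ge0$,
\[
I(\alpha\varphi+(1-\alpha)r)\ge\alpha t+(1-\alpha)r\implies I(\alpha\varphi+(1-\alpha)r')\ge\alpha t+(1-\alpha)r' .
\]
This follows from \eqref{eq:shift}. Conversely, take $\psi$ and $m$ as in \eqref{eq:shift}. By normalization we may assume that $\psi$ is not constant. Put $(r,r')=(\min\psi,\max\psi+m)$ if $m>0$, and $(r,r')=(\max\psi,\min\psi+m)$ if $m<0$. Define
\[
\alpha=\frac{\max\psi-\min\psi}{|r'-r|}\in(0,1),\qquad\varphi=r+\frac{\psi-r}{\alpha},\qquad t=r+\frac{I(\psi)-r}{\alpha}.
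\]
Then $(1-\alpha)(r'-r)=m$, and both $\varphi$ and $t$ lie between $r$ and $r'$, hence in $K$. The premise of the axiom holds with equality, and its conclusion is \eqref{eq:shift}.

\emph{Relative attitudes.} Let $r=u(x)$. For $\varphi\in D$ and $\theta\in(0,1]$, put $\varphi_\theta=\theta\varphi+(1-\theta)r$ and
\[
q_\varphi(\theta)=r+\frac{I(\varphi_\theta)-r}{\theta}\in[\min\varphi,\max\varphi]\subseteq K .
\]
The comparison $\theta f+(1-\theta)x\succsim\theta y+(1-\theta)x$ reads $q_{u(f)}(\theta)\ge u(y)$. The decreasing attitude therefore says that every $q_\varphi$ is nondecreasing. Since $\varphi_\alpha=(\varphi_\beta)_{\alpha/\beta}$ for $\alpha\le\beta$, this is equivalent to $I(\varphi_\theta)\le\theta I(\varphi)+(1-\theta)r$ for all $\varphi$ and $\theta$. In homogeneous form, $J(w+\hat r)\le J(w)+r$ for all $w\in\Omega$, which says that $I$ passes $(-\hat r,-r)$. For the increasing attitude the inequalities are reversed, and we get the test $(\hat r,r)$.
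\end{proof}

Without continuity we cannot use Lemma~\ref{lem:dual} to add tests. For tests of attitudes there is a direct argument.

\begin{lemma}\label{lem:sum}
If $I$ is monotone and normalized and passes the tests of finitely many attitudes, then it passes every nonnegative combination of these tests and a positive test.
\end{lemma}
\begin{proof}
Write the combination as
\[
\zeta=\sum_it_i\hat r_i-\sum_jt'_j\hat r'_j+(k+\psi,0),\qquad c=\sum_it_ir_i-\sum_jt'_jr'_j+k .
\]
The first sum comes from increasing relative attitudes, the second from decreasing ones, $k$ is the net contribution of the absolute attitudes, and $\psi\ge0$. Let $w,w+\zeta\in\Omega$, and put $v=w+\sum_it_i\hat r_i$ and $v'=w+\zeta+\sum_jt'_j\hat r'_j$. Adding the terms one at a time never leaves $\Omega$, so
\[
J(v)\ge J(w)+\sum_it_ir_i,\qquad J(w+\zeta)\ge J(v')-\sum_jt'_jr'_j .
\]
It remains to prove $J(v')\ge J(v)+k$. Since $v'-v=(k+\psi,0)$, we can write $v=s\hat\varphi$ and $v'=s\hat\varphi'$ with $\varphi'\ge\varphi+m$, where $m=k/s$. We must show $I(\varphi')\ge I(\varphi)+m$.

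If $m=0$, this is monotonicity. If $m>0$, the decreasing absolute attitude is in the list. The function $\varphi+m$ lies between $\varphi$ and $\varphi'$, hence in $D$, so \eqref{eq:shift} and monotonicity apply.

If $m<0$, the increasing absolute attitude is in the list. Put $h=\max\varphi+m$. If $h\le\min\varphi'$, then $I(\varphi')\ge h\ge I(\varphi)+m$. Otherwise $\min\varphi'<h<\max\varphi$, so $\chi=\min\{\varphi',h\}$ lies in $D$. Also $\varphi\le\chi-m\le\max\varphi$, so $\chi-m\in D$. Then
\[
I(\varphi')\ge I(\chi)\ge I(\chi-m)+m\ge I(\varphi)+m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i). By Lemmas~\ref{lem:axiom} and \ref{lem:sum}, the tests of $\mathcal L$ satisfy the hypothesis of Lemma~\ref{lem:farkas}. Lemma~\ref{lem:game}, applied to the set of models that pass these tests, gives (ii).

Assume (ii). The functional $I=\sup_i\inf_j\ell_{ij}$ is monotone and normalized on $D$, and $I\circ u$ represents $\succsim$. So $\succsim$ is MB. It exhibits the attitudes in $\mathcal L$ by Lemmas~\ref{lem:basic}(i) and \ref{lem:axiom}.
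\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:FPS}]
Apply Theorem~\ref{thm:main} to whichever of the two attitudes hold. Let $N_i$ be the convex hull of $\{\ell_{ij}:j\in\mathcal P\}$ and, with $\inf\emptyset=\infty$, put
\[
G_i(t,p)=\inf\{\lambda t+b:\lambda\ge0,\ (\lambda p,b)\in N_i\}.
\]
Then $\inf_pG_i(\int\varphi\dd p,p)=\inf_j\ell_{ij}(\varphi)$, which gives \eqref{eq:FPS}. Each $G_i(\cdot,p)$ is an infimum of increasing affine functions. Property (i) follows from $\lambda\ge1$, and (ii) from $b\le0$.

For quasiconvexity, let $G_i(t_h,p_h)<c$ for $h=1,2$, witnessed by $(\lambda_hp_h,b_h)\in N_i$. Let $(t,p)=\sum_h\theta_h(t_h,p_h)$ be a convex combination. If some $\lambda_h=0$, then $G_i\le b_h<c$ everywhere. Otherwise put $\lambda=(\sum_h\theta_h/\lambda_h)^{-1}$, and mix the two witnesses with weights $\omega_h=\lambda\theta_h/\lambda_h$. The result is a model $(\lambda p,b)\in N_i$ with $\lambda t+b=\sum_h\omega_h(\lambda_ht_h+b_h)<c$. Hence $G_i(t,p)<c$.
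\end{proof}

\subsection{Identification}

Fix $r$ in the interior of $K$, and form shifted segments with $e=\hat r$.

\begin{proof}[Proof of Theorem~\ref{thm:id}]
Put $M=M(I)$. Given the two triples, let
\[
v_f=\alpha\,\widehat{u(f)},\qquad v_g=\beta\,\widehat{u(g)},\qquad\zeta=v_f-v_g,\qquad c=\alpha u(x)-\beta u(y).
\]
By Lemma~\ref{lem:dual}, the right side of \eqref{eq:elicit} says that $I$ passes $(\zeta,c)$. The left side says that, for all $t\in K$ and all $v\in\Omega$, with $\gamma$ denoting the last coordinate of $v$,
\begin{equation}\label{eq:trade}
J(v+v_g)\ge\gamma t+\beta u(y)\implies J(v+v_f)\ge\gamma t+\alpha u(x).
\end{equation}
Passing the test implies \eqref{eq:trade}.

Conversely, assume \eqref{eq:trade}. Divide a shifted segment with direction $\zeta$ at the points
\[
w_j=w+\varepsilon e+\tfrac jn\zeta=s_j\hat\varphi_j,\qquad j=0,\dots,n .
\]
The numbers $s_j$ stay in a compact subset of $(0,\infty)$. Because of the term $\varepsilon e$, the values of the $\varphi_j$, and hence the numbers $I(\varphi_j)$, stay in a compact interval inside the interior of $K$. Neither set depends on $j$ or $n$. So, for large $n$ and all $j$,
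\[
v=nw_j-v_g\in\Omega,\qquad t=\frac{ns_jI(\varphi_j)-\beta u(y)}{ns_j-\beta}\in K .
\]
For these choices the premise of \eqref{eq:trade} is an equality, and for $j<n$ the conclusion is $J(w_{j+1})\ge J(w_j)+c/n$. Summing over $j$ shows that $I$ passes the test. This proves \eqref{eq:elicit}.

Every test $((\psi,a),c)$ arises from two triples. Indeed, take $g=y$ with $u(y)=r$, take $\beta$ large, and put $\alpha=a+\beta$, $u(f)=(\psi+\beta r)/\alpha$, and $u(x)=(c+\beta r)/\alpha$. By weak$^*$ separation, a closed convex set of models is determined by the tests that all its members pass. Hence $M$ is unique.

Lemmas~\ref{lem:approx} and \ref{lem:game} show that (i) implies (ii). If (ii) holds, every test passed throughout $N$ is passed by $I$, by Lemma~\ref{lem:basic}(i), and hence throughout $M$. Separation gives $M\subseteq N$. Finally, suppose that $N\supseteq M$ is defined by finitely many tests. By Lemma~\ref{lem:dual} they satisfy the hypothesis of Lemma~\ref{lem:farkas}, so Lemma~\ref{lem:game} gives a solvable game.
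\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:id}]
(i) The first claim follows from Lemmas~\ref{lem:axiom} and \ref{lem:dual}. The set $\{(k,a):((k,a),k)\in T\}$ is a closed convex cone in the plane, so it has finitely many generators. Apply the last sentence of Theorem~\ref{thm:id} to the tests of these generators.

(ii) If $f\succsim^*g$, then $(f,x,1)\trianglerighteq(g,x,1)$ by transitivity, and \eqref{eq:elicit} gives the inequalities on $C$. Conversely, these inequalities give $\ell(u(f))\ge\ell(u(g))$ for all $\ell\in M$. The same holds after mixing both acts with $h$, so a tight game yields $f\succsim^*g$.

(iii) The set $C$ is compact. It is nonempty, since a game whose slopes all vanish has constant value. Let $\Lambda\subseteq[0,\infty)$ be the closed interval of slopes allowed by the absolute attitudes of $\succsim$. Given $\xi,\eta\in D$, let $p$ minimize $\int(\eta-\xi)\dd p$ over $C$, and call the minimum $m$. Each $\ell\in M$ has slope $\lambda\in\Lambda$ and satisfies $\lambda m\le\ell(\eta)-\ell(\xi)$. Lemma~\ref{lem:approx} therefore gives $\inf_{\lambda\in\Lambda}\lambda m\le I(\eta)-I(\xi)$. This infimum is attained or equals $-\infty$, so some $\lambda\in\Lambda$ has $\lambda m\le I(\eta)-I(\xi)$. The model $\varphi\mapsto I(\xi)+\lambda\int(\varphi-\xi)\dd p$ satisfies \eqref{eq:interp}, and Lemma~\ref{lem:game} applies.

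If a representing game has its priors in a closed convex set $C'$, apply Theorem~\ref{thm:id} to the closed convex set $\{(\lambda p,b):\lambda\ge0,\ p\in C',\ b\in\R\}$. This gives $C\subseteq C'$.
\end{proof}

For the remaining proofs, fix an event $A\ne\emptyset,S$ and states $s_1\in A$ and $s_2\notin A$. Write $\varphi_h=\varphi(s_h)$.

\begin{proof}[Proof of Proposition~\ref{prop:cone}]
Lemmas~\ref{lem:axiom} and \ref{lem:dual} show that (ii) implies (i). If (ii) fails, there is $(d,b)\in\R^2$ such that $dk+ba$ is nonnegative at the vectors of $\mathcal L$ and negative at the further vector. For small $\varepsilon>0$, put
\[
\ell(\varphi)=(1+\varepsilon d)\frac{\varphi_1+\varphi_2}2+\varepsilon b,\qquad I(\varphi)=\med\{\varphi_1,\varphi_2,\ell(\varphi)\}.
\]
This functional is continuous, monotone, and normalized. It is a maximum of pairwise minima of three models that pass the tests of $\mathcal L$, so it passes those tests. Fix an interior $\xi$ with $\xi_1\ne\xi_2$. For small $\varepsilon$ we have $I=\ell$ near $\xi$, and so $J=\pair\ell\cdot$ near $\hat\xi$. Since $\ell$ fails the further test, $I$ fails a small positive multiple of it. Thus (i) fails.
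\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:cont}]
Take two states and $K=\R$. Let $I(x,y)=\max\{x,(x+y)/2\}$ if $x+y>0$ or $(x,y)=(1,-1)$, and let $I(x,y)=(x+y)/2$ otherwise. This functional is normalized. It does not decrease when we add any $\psi$ with $\psi_1\ge0$ and $\psi_1+\psi_2>0$, so it is also monotone.

For $\varepsilon\in[0,1)$, let $N_\varepsilon$ be the set of models with $\mu_1\ge(1-\varepsilon)\mu_2$. Suppose $\varepsilon>0$. If $I(\eta)\ge I(\xi)$, the constant model $(0,I(\xi))$ satisfies \eqref{eq:interp}. Otherwise $\psi=\eta-\xi$ has $\psi_1<0$ or $(1-\varepsilon)\psi_1+\psi_2<0$. Then a large multiple of $\mu=(1,0)$ or of $\mu=(1-\varepsilon,1)$, with the intercept chosen so that $\ell(\xi)=I(\xi)$, satisfies \eqref{eq:interp}. By Lemma~\ref{lem:game}, each $N_\varepsilon$ with $\varepsilon>0$ contains the outcomes of a representing game. A smallest closed convex set of outcomes would therefore lie in $N_0$. Lemma~\ref{lem:basic}(i) would then give $I(2,-2)\ge I(1,-1)$, that is, $0\ge1$.
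\end{proof}

\subsection{Optimal strategies}

\begin{proof}[Proof of Theorem~\ref{thm:attain}]
A positive affine change of $u$ induces an affine homeomorphism of the set of models that preserves representing games, so we may normalize $u$ freely. Replacing $I$ by $\varphi\mapsto-I(-\varphi)$, $K$ by $-K$, and $(\mu,b)$ by $(\mu,-b)$ exchanges the two selves. By Theorem~\ref{thm:id}, both operations preserve tightness.

(i) If $K$ has no maximum, Lemma~\ref{lem:attain}(i) applies to every $\xi\in D$. Lemma~\ref{lem:game} then gives a tight game with optimal strategies for Optimism.

If $K$ has a minimum, normalize it to $0$ and take $I(\varphi)=\sqrt{\varphi_1\varphi_2}$. Its tangent models are of the form $(\mu_1\delta_{s_1}+\mu_2\delta_{s_2},0)$ with $\mu_1\mu_2=1/4$. By Lemma~\ref{lem:tangent}, every model in $M$ has this form with $\mu_1\mu_2\ge1/4$. For positive $t\in K$ we have $I(t1_A)=0$, while $\ell(t1_A)>0$ for all $\ell\in M$. So in no tight game does Pessimism have an optimal strategy at $t1_A$. The other two implications follow by exchanging the selves.

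(ii) Combine Lemmas~\ref{lem:attain}(ii) and \ref{lem:game}.

(iii) Normalize $u$ so that $[0,1]\subseteq K$. Let $\sigma(x)=\med\{0,x,1\}$, and define
\begin{align*}
F(x,y)&=\tfrac13+x-\sigma(x)+y+\big(2\operatorname{sgn}y+\sigma(x)\big)\sqrt{|y|},\\
I(\varphi)&=\med\Big\{\frac{\varphi_1+2\varphi_2}3,\ \frac{2\varphi_1+\varphi_2}3,\ F(\varphi_1,\varphi_2)\Big\}.
\end{align*}
The function $F$ is continuous on $\R^2$. Off the lines $x=0$, $x=1$, and $y=0$, its partial derivatives satisfy
\[
F_x\in\{1,\sqrt{|y|}\},\qquad F_y\ge1+\frac1{2\sqrt{|y|}},\qquad\text{and so}\quad F_xF_y\ge\tfrac12 .
\]
Hence $I$ is continuous, monotone, and normalized.

For $\delta>0$, a line with direction $(1,\delta)$ meets the three exceptional lines in finitely many points. By the inequality of arithmetic and geometric means, $F$ increases in this direction at rate at least $\sqrt{2\delta}$, and the two linear functions at rate at least $2\sqrt{2\delta}/3$. Both bounds exceed $\sqrt\delta/2$. For $\delta=1$, all three rates are also at least $1$. The median inherits these bounds. Thus $I$ exhibits decreasing absolute ambiguity aversion, and it passes the tests $((1_A+\delta1_{A^c},0),\sqrt\delta/2)$. Every $(\mu,b)\in M$ therefore satisfies
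\[
\mu(A)+\delta\mu(A^c)\ge\sqrt\delta/2\quad\text{for all }\delta>0,
\]
which forces $\mu(A)>0$.

Now $I(\tfrac121_A)=I(1_A)=\tfrac13$. In a tight solvable game, let $i$ be optimal for Optimism at $\tfrac121_A$, and let $j$ be optimal for Pessimism at $1_A$. Then $\ell_{ij}(\tfrac121_A)\ge\tfrac13\ge\ell_{ij}(1_A)$. So $\ell_{ij}\in M$ has $\mu(A)=0$, a contradiction.
\end{proof}

\section*{References}
\begingroup\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt\parsep=0pt}
\item Akian, M., S. Gaubert, and A. Hochart (2018): ``Minimax representation of nonexpansive functions and application to zero-sum recursive games,'' \emph{Journal of Convex Analysis}, 25. arXiv:1605.04518.
\item Anscombe, F. J., and R. J. Aumann (1963): ``A definition of subjective probability,'' \emph{Annals of Mathematical Statistics}, 34.
\item Baillon, A., and L. Placido (2019): ``Testing constant absolute and relative ambiguity aversion,'' \emph{Journal of Economic Theory}, 181.
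\item Castagnoli, E., G. Cattelan, F. Maccheroni, C. Tebaldi, and R. Wang (2022): ``Star-shaped risk measures,'' \emph{Operations Research}, 70.
\item Cerreia-Vioglio, S., P. Ghirardato, F. Maccheroni, M. Marinacci, and M. Siniscalchi (2011): ``Rational preferences under ambiguity,'' \emph{Economic Theory}, 48.
\item Chandrasekher, M., M. Frick, R. Iijima, and Y. Le Yaouanq (2022): ``Dual-self representations of ambiguity preferences,'' \emph{Econometrica}, 90.
\item El Karoui, N., and C. Ravanelli (2009): ``Cash subadditive risk measures and interest rate ambiguity,'' \emph{Mathematical Finance}, 19.
\item Ellsberg, D. (1961): ``Risk, ambiguity, and the Savage axioms,'' \emph{Quarterly Journal of Economics}, 75.
\item Evans, L. C. (1984): ``Some min-max methods for the Hamilton--Jacobi equation,'' \emph{Indiana University Mathematics Journal}, 33.
\item Fabbri, F., G. Principi, and L. Stanca (2024): ``Absolute and relative ambiguity attitudes,'' arXiv:2406.01343.
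\item Ghirardato, P., F. Maccheroni, and M. Marinacci (2004): ``Differentiating ambiguity and ambiguity attitude,'' \emph{Journal of Economic Theory}, 118.
\item Ghirardato, P., and M. Siniscalchi (2012): ``Ambiguity in the small and in the large,'' \emph{Econometrica}, 80.
\item Han, X., Q. Wang, R. Wang, and J. Xia (2021): ``Cash-subadditive risk measures without quasi-convexity,'' arXiv:2110.12198.
\item Laeven, R. J. A., E. Rosazza Gianin, and M. Zullino (2023): ``Dynamic return and star-shaped risk measures via BSDEs,'' arXiv:2307.03447.
\item Rubinov, A. M., and I. Singer (2001): ``Topical and sub-topical functions, downward sets and abstract convexity,'' \emph{Optimization}, 50.
\item Xia, J. (2020): ``Decision making under uncertainty: A game of two selves,'' arXiv:2012.07509.
\item Xue, J. (2020): ``Preferences with changing ambiguity aversion,'' \emph{Economic Theory}, 69.
\end{list}
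\endgroup

\end{document}
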